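\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\rk}{rk}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}
\title{A Short Proof of the Degrees of Freedom Region of the MIMO Interference Channel with Output Feedback and Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degrees of freedom (DoF) region of the two-user multiple-input multiple-output (MIMO) interference channel with output feedback and delayed channel state information at the transmitters (CSIT) was found by Tandon, Mohajer, Poor and Shamai, and independently by Vaze and Varanasi. A short and self-contained proof is given here, with no division into antenna regimes. One linear scheme attains the whole region: each transmitter sends its data, and afterwards sends generic combinations of the past interference at both receivers. Decodability follows from a single rank count. The converse rests on one estimate, which shows that the mutual information of a fading link is, to first order, independent of the fading density. The proof covers local and global feedback, all antenna numbers, and links that are not identically distributed.
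\end{abstract}

\section{Introduction}
When two wireless links share a band, each receiver loses part of its signal space to the other link. How much is lost depends on what the transmitters know about the channel. For the two-user multiple-input multiple-output (MIMO) interference channel (IC) with instantaneous channel state information at the transmitters (CSIT), the degrees of freedom (DoF) were found in \cite{JF}. Under fast fading, however, a transmitter can only hope to learn about the past.

Maddah-Ali and Tse \cite{MAT} discovered that such outdated knowledge has value. It lets a transmitter recompute the interference that it caused, and a retransmission of this interference helps two receivers at once. The idea was applied to the MIMO IC in \cite{GMK} and \cite{VVd}, and the latter paper determines the DoF region with delayed CSIT by treating several classes of antenna configurations separately. Unified schemes for that region were later given by Yi, Yang, Gesbert and Kobayashi \cite{YYGK}, using block-Markov coding, quantization and power allocation, and by Rezaee, Schreier, Guillaud and Clerckx \cite{RSGC}.

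If each transmitter also learns the past outputs of its own receiver, the region can grow, and it is then beyond the reach of these schemes. The enlarged region was characterized by Tandon, Mohajer, Poor and Shamai \cite{TMPS} and, for Rayleigh fading, by Vaze and Varanasi \cite{VVs}. These are the only proofs that we know of. Both import the achievability theorem of \cite{VVd}, with its case analysis, and add new schemes for the remaining configurations. The converse of \cite{TMPS}, which is stated for non-identically distributed links, uses outer bounds for instantaneous CSIT, a feedback capacity theorem for degraded cognitive channels, and artificial receive antennas in the manner of \cite{GJ}.

In this paper we derive the theorem of \cite{TMPS} from two short lemmas, one for each direction. Apart from elementary facts about entropy, integration and linear algebra, we use only Fano's inequality and the point-to-point channel coding theorem. The first lemma replaces all the schemes mentioned above. With feedback, \emph{both} transmitters know the past interference at \emph{both} receivers. A transmitter that has finished its data can therefore mix all of this interference together, and nothing has to be scheduled. In every slot, a receiver then either gains the largest possible number of new equations or resolves everything outstanding. The second lemma expresses the mutual information of a fading link through a power mean that does not involve the fading law. The converse then reduces to the monotonicity of power means. This also closes a gap in the converse of \cite{TMPS} for transmitters that have more antennas than the two receivers together (Remark 1).

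Several ingredients are borrowed. Sending data and then interference goes back to \cite{MAT}, and the use of feedback to learn the other user's signal is from \cite{TMPS,VVs}. The works closest in aim to our scheme are \cite{YYGK,RSGC}. Generic mixing, and the view of missing equations as a queue, are familiar from network coding \cite{Ho,SSM}. The second lemma is a mutual information counterpart of the projection theorem for dimension profiles of Falconer and Howroyd \cite{FH,Fal}, whose kernel it uses. Its lower bound combines Jensen's inequality with a density bound, as does the aligned image sets method of Davoodi and Jafar \cite{DJ}. The way in which we apply Fano's inequality is that of \cite{EG,TMPS}.

\section{The MIMO IC with Output Feedback and Delayed CSIT}
In the $(M_1,M_2,N_1,N_2)$ MIMO IC, Transmitter $j$ has $M_j$ antennas and a message $W_j$ for Receiver $j$, which has $N_j$ antennas. The messages are independent and uniform. In slot $t$, Receiver $j$ observes
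\begin{align}
Y_j(t)=\bH_{j1}(t)X_1(t)+\bH_{j2}(t)X_2(t)+Z_j(t),\qquad j=1,2,\nonumber
\end{align}
where $\bH_{jk}(t)\in\C^{N_j\times M_k}$, $Z_j(t)\sim\mathcal{CN}(0,I_{N_j})$ and $\E\|X_j(t)\|^2\le P$. We write $\bH(t)$ for the block matrix of all four links, and $X(t)$ for the stacked input $(X_1(t),X_2(t))$. A superscript collects past values, as in $Y_1^t=(Y_1(1),\ldots,Y_1(t))$. Matrix norms are Frobenius norms, logarithms are natural, and rates are in nats.

The fading is assumed to satisfy the following conditions:
\begin{itemize}
\item A1: The complex entries of $\bH(t)$ have a joint density.
\item A2: $\E\log(1+\|\bH(t)\|)<\infty$.
\item A3: The matrices $\bH(t)$ have the same law for all $t$. These matrices, the noise vectors and the messages are mutually independent.
\end{itemize}
This includes the model of \cite{TMPS}, in which the entries are independent and each link has its own continuous distribution. Here ``continuous'' is read as having a density on $\C$; Remark 1 shows that the theorem is false if it only means atomless. Condition A2 is implicit in \cite{TMPS}, since without it a link can have infinite capacity at finite power. The density need not be bounded.

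Receiver $j$ decodes from $(Y_j^n,\bH^n)$, where $n$ is the block length. Two classes of encoders are considered:
\begin{itemize}
\item Local feedback and delayed CSIT: $X_j(t)$ is a function of $(W_j,Y_j^{t-1},\bH^{t-1})$.
\item Global feedback and delayed CSIT: $X_j(t)$ is a function of $(W_j,Y_1^{t-1},Y_2^{t-1},\bH^{t-1})$.
\end{itemize}
For each class, $\mathcal{C}(P)$ is the closure of the set of rate pairs attainable with vanishing error probability. The DoF region consists of all limits $d_j=\lim_{P\to\infty}R_j(P)/\log P$ with $(R_1(P),R_2(P))\in\mathcal{C}(P)$. The two regions are denoted by $\DoF^{\mathrm{FB,d-CSIT}}$ and $\DoF^{\mathrm{GFB,d-CSIT}}$, and the first is contained in the second.

\section{Main Result and Discussion}
We prove the main theorem of \cite{TMPS}.
\begin{Theo}\label{thm}
Under A1--A3, $\DoF^{\mathrm{FB,d-CSIT}}$ and $\DoF^{\mathrm{GFB,d-CSIT}}$ both consist of the pairs $d_1,d_2\ge0$ for which
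\begin{align}
&d_1\le\min(M_1,N_1),\qquad d_2\le\min(M_2,N_2),\label{SU}\\
&d_1+d_2\le\min\big\{M_1+M_2,\;N_1+N_2,\;\max(M_1,N_2),\;\max(M_2,N_1)\big\},\label{Sum}\\
&\frac{d_1}{\min(N_1+N_2,M_1)}+\frac{d_2}{\min(N_2,M_1)}\le\frac{\min(N_2,M_1+M_2)}{\min(N_2,M_1)},\label{L1}\\
&\frac{d_1}{\min(N_1,M_2)}+\frac{d_2}{\min(N_1+N_2,M_2)}\le\frac{\min(N_1,M_1+M_2)}{\min(N_1,M_2)}.\label{L2}
\end{align}
\end{Theo}

The region has a shorter description. For $\{j,k\}=\{1,2\}$, set
\begin{align}
m_j=\min(M_j,N_1+N_2),\qquad r_j=\min(M_j,N_k),\qquad c_j=\min(N_j,M_1+M_2),\nonumber
\end{align}
and let $\mathcal{D}$ be the set of non-negative pairs such that
\begin{align}
d_j\le m_j,\qquad d_j+\frac{r_k}{m_k}\,d_k\le c_j,\qquad (j,k)=(1,2),(2,1).\label{D}
\end{align}
The weighted bounds in (\ref{D}) are (\ref{L1}) and (\ref{L2}), and (\ref{SU}) implies $d_j\le m_j$. Conversely, (\ref{D}) gives $d_j\le\min(m_j,c_j)\le\min(M_j,N_j)$, which yields (\ref{SU}) and the first two terms of (\ref{Sum}). The other two terms follow because $r_k\le m_k$, so that
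\begin{align}
d_1+d_2\le\frac{m_kc_j}{r_k}\le\frac{M_kN_j}{\min(M_k,N_j)}=\max(M_k,N_j).\nonumber
\end{align}
Thus $\mathcal{D}$ is the region of Theorem \ref{thm}. Section \ref{sec:code} defines a coding scheme, and Section \ref{app:ach} shows that it gives $\mathcal{D}\subseteq\DoF^{\mathrm{FB,d-CSIT}}$. Section \ref{app:conv} shows that $\DoF^{\mathrm{GFB,d-CSIT}}\subseteq\mathcal{D}$. The remarks and examples are not used in the proof.

{\bf Remark 1}: The converse in \cite{TMPS} adds $m_1-r_1$ artificial antennas to Receiver 2, and recovers $Y_1$ from the enlarged observation and $X_2$ by channel inversion. If $M_1>N_1+N_2$, that observation has only $N_1+N_2$ rows, and the inversion is not available. This is harmless when the two links leaving Transmitter 1 have the same distribution, because Receiver 1 can then supply the extra antennas. In general, however, full rank and symmetry within each link do not suffice.

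To see this, take the $(3,3,1,1)$ IC with independent entries, $\mathcal{CN}(0,1)$ on the direct links and \emph{real} $\mathcal{N}(0,1)$ on the cross links. In slot 1, Transmitter $j$ sends $\bu_j\in\mathbb{R}^3$. In slot 2, it sends the real number $s_j=\bH_{kj}(1)\bu_j$ from one antenna. Since the direct gain is non-real and the cross gain is real, $Y_j(2)$ reveals both $s_1$ and $s_2$. Receiver $j$ then knows $s_j$ and the real and imaginary parts of $\bH_{jj}(1)\bu_j$, and so it recovers $\bu_j$. Three real symbols in two slots give $d_1=d_2=3/4$, whereas (\ref{L1}) reads $d_1/2+d_2\le1$. Any proof must therefore use more than the absence of atoms. Ours uses the density in (\ref{dens}).

\section{Coding with Local Feedback and Delayed CSIT}\label{sec:code}
Transmitter $j$ uses only $m_j$ of its antennas. This changes none of the numbers $m_j,r_j,c_j$, so for achievability we assume that $M_j=m_j\le N_1+N_2$. The polygon $\mathcal{D}$ has rational vertices, so by time sharing it is enough to attain each rational point $(d_1,d_2)\in\mathcal{D}$. Choose a frame length $T$ for which
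\begin{align}
T_j=Td_j/m_j,\qquad j=1,2,\nonumber
\end{align}
are integers. By (\ref{D}), $T_j\le T$. Collect the interference of slot $t$ in the vector
\begin{align}
S(t)=\frac{1}{1+\|\bH(t)\|}\begin{bmatrix}\bH_{21}(t)X_1(t)\\ \bH_{12}(t)X_2(t)\end{bmatrix},\label{S}
\end{align}
where the scalar factor only serves to control the power. After slot $t$, both transmitters know $S(t)$ up to noise. Transmitter 1 computes the upper block from delayed CSIT, and uses $Y_1(t)-\bH_{11}(t)X_1(t)$ for the lower block. Transmitter 2 acts symmetrically. The scheme is
\begin{align}
X_j(t)=\begin{cases} m_j\text{ fresh data symbols}, & 1\le t\le T_j,\\ \bB_j(t)\,S^{t-1}, & T_j<t\le T,\end{cases}\label{scheme}
\end{align}
where the $\bB_j(t)$ are fixed generic matrices known to all terminals, and $\bB_j(1)S^0=0$. Transmitter $j$ thus sends a vector $\bu_j$ of $Td_j$ data symbols per frame.

Receiver $j$ will solve for its $m_jT_j$ data symbols together with $r_kT_k$ dimensions of interference. It can collect at most $c_j$ equations per slot, so it needs $m_jT_j+r_kT_k\le c_jT$. This is exactly the weighted bound in (\ref{D}), and Lemma \ref{lem:rank} will show that it is also sufficient. We first illustrate the count on the two examples of \cite{TMPS}. The \emph{backlog} of a receiver is the number of its unknowns so far, minus the number of its independent equations.

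\subsection{The $(6,2,4,3)$ MIMO IC}
Here $(m_1,m_2)=(6,2)$, $(r_1,r_2)=(3,2)$ and $(c_1,c_2)=(4,3)$. The point $(2,2)$ corresponds to $(T,T_1,T_2)=(3,1,3)$. In the three slots, Receiver 1 meets $8,2,2$ new unknowns and gains four equations each time, so its backlog is $4,2,0$. Receiver 2 meets $5,2,2$ new unknowns and gains three equations each time, so its backlog is $2,1,0$.

\subsection{The $(8,4,6,5)$ MIMO IC}
Here $(m_1,m_2)=(8,4)$, $(r_1,r_2)=(5,4)$ and $(c_1,c_2)=(6,5)$. There are two corner points off the axes, and their schemes differ only in the phase lengths:
\begin{center}
\begin{tabular}{c|c|l|l}
$(d_1,d_2)$ & $(T,T_1,T_2)$ & Backlog at Receiver 1 & Backlog at Receiver 2\\ \hline
$(8/5,\,4)$ & $(5,1,5)$ & $6,4,2,0,0$ & $4,3,2,1,0$\\
$(8/3,\,10/3)$ & $(6,2,5)$ & $6,12,10,8,6,0$ & $4,8,7,6,5,0$
\end{tabular}
\end{center}

{\bf Remark 2}: With delayed CSIT alone, each transmitter knows only one block of (\ref{S}). It may then run out of useful combinations while a receiver still has a backlog. Local feedback supplies the other block and removes this obstacle.

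\section{Conclusions}
The DoF region of the MIMO IC with output feedback and delayed CSIT has been obtained from one linear scheme and one estimate of mutual information. Both halves of the proof express the same fact: each DoF of user $k$ costs $r_k/m_k$ dimensions at the other receiver. No encoder with global feedback pays less, and the scheme (\ref{scheme}) pays no more with local feedback. The argument needs neither identical distributions nor independence among the channel coefficients of a slot.

\section{Appendix}
\subsection{Analysis of the Scheme for Arbitrary $(M_1,M_2,N_1,N_2)$}\label{app:ach}
\subsubsection{Decoding without noise}
We use the following standard fact.
\begin{itemize}
\item[(G)] If a random matrix has a density and is independent of a subspace $V$ of its domain, then its restriction to $V$ is almost surely injective or surjective.
\end{itemize}
Indeed, for fixed $V$, some maximal minor of the restriction is a nonzero polynomial in the entries of the matrix.

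\begin{Lem}\label{lem:rank}
There are matrices $\bB_j(t)$ such that, in the absence of noise and for almost every $\bH^T$, the data $\bu_j$ are a linear function of $Y_j^T$, for $j=1,2$.
\end{Lem}
\begin{IEEEproof}
Draw the entries of all $\bB_j(t)$ independently from $\mathcal{CN}(0,1)$, independently of the channel. We show that Receiver 1 succeeds with probability one. The same then holds for Receiver 2 by symmetry, and Fubini's theorem gives a fixed choice that serves both.

Once the matrices are given, every signal is a linear function of $\bu=(\bu_1,\bu_2)$. We write $\rk$ for the rank of this function. The unknowns of Receiver 1 in slot $t$ are
\begin{align}
Q(t)=\big(X_1(t),\;\bH_{12}(t)X_2(t)\big).\nonumber
\end{align}
They determine $Y_1(t)$ and $S(t)$. Conversely, $Y_1(t)$ and $S(t)$ determine $Q(t)$ almost surely: they give $\bH_{12}(t)X_2(t)$, $\bH_{11}(t)X_1(t)$ and $\bH_{21}(t)X_1(t)$, and the last two determine $X_1(t)$ because $M_1\le N_1+N_2$.

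We claim that, almost surely, every slot $t$ satisfies
\begin{align}
\rk Y_1^t\ge\rk Y_1^{t-1}+c_1\qquad\text{or}\qquad\rk Y_1^t=\rk Q^t.\label{dich}
\end{align}
As $\bu$ ranges over the kernel of $Y_1^{t-1}$, let $V$ be the space of values of $X(t)$, and let $V'$ be the space of values of $S^{t-1}$. Put $\bG=[\bH_{11}(t)\;\;\bH_{12}(t)]$, and let $\bB$ be the stack of the matrices $\bB_j(t)$ with $t>T_j$. Then $\bG$ is independent of $V$, and $\bB$ is independent of $V'$. The $f$ fresh symbols of slot $t$ appear in neither $Y_1^{t-1}$ nor $S^{t-1}$. Hence, up to the order of the coordinates,
\begin{align}
V=\C^f\times\bB V'.\nonumber
\end{align}
By (G), $\rk Y_1^t-\rk Y_1^{t-1}=\dim\bG V=\min(N_1,\dim V)$. If the first alternative in (\ref{dich}) fails, we therefore have $\dim V<c_1$. Since $\dim V<N_1$, the map $\bG$ is not surjective on $V$. Since $\dim V<M_1+M_2$, the map $\bB$ is not surjective on $V'$. By (G), both restrictions are injective. Consequently $Y_1^t=0$ forces $X(t)=0$, then $S^t=0$, and then $Q^t=0$. Thus $Y_1^t$ and $Q^t$ have the same kernel, which proves (\ref{dich}).

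Let $\tau\in\{0,\ldots,T\}$ be the last time at which $\rk Y_1^\tau=\rk Q^\tau$; the equality is trivial at time $0$. An input of slot $t$ that is not fresh is a linear function of $S^{t-1}$, and hence of $Q^{t-1}$. So only fresh inputs raise the rank of $Q$, by at most $m_1$ per slot for Transmitter 1 and at most $r_2$ per slot for Transmitter 2. Moreover, $T_j\le T$ implies $(T_j-\tau)^+\le(T-\tau)T_j/T$. Therefore
\begin{align}
\rk Q^T-\rk Q^\tau&\le m_1(T_1-\tau)^++r_2(T_2-\tau)^+\nonumber\\
&\le(T-\tau)\Big(d_1+\frac{r_2}{m_2}\,d_2\Big)\nonumber\\
&\le(T-\tau)\,c_1\label{useD}\\
&\le\rk Y_1^T-\rk Y_1^\tau,\label{usedich}
\end{align}
where (\ref{useD}) is (\ref{D}), and (\ref{usedich}) holds because every slot after $\tau$ satisfies the first alternative in (\ref{dich}). Hence $\rk Q^T\le\rk Y_1^T$. Since $Y_1^T$ is a linear function of $Q^T$, the two have the same kernel. So $Y_1^T$ linearly determines $Q^T$, which contains $\bu_1$.
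\end{IEEEproof}

\subsubsection{Noise and power}
Fix the matrices of Lemma \ref{lem:rank} and restore the noise. The version of $S(t)$ computed by Transmitter $j$ has norm at most $\|X(t)\|+\|Z_j(t)\|$. By induction on $t$,
\begin{align}
\|X(t)\|\le K\big(\|\bu\|+\|Z_1^T\|+\|Z_2^T\|\big),\nonumber
\end{align}
with a constant $K$ that depends on neither the channel nor $P$. Confine every data symbol to the disc of radius $\sqrt{\alpha P}$. For a small fixed $\alpha>0$, the power constraint then holds for all large $P$.

By linearity, the decoder of Lemma \ref{lem:rank} now returns $\hat{\bu}_j=\bu_j+\xi_j$, where $\xi_j$ is a linear function of the noise with coefficients that depend only on $\bH^T$. Thus $\sigma^2=1+\E[\|\xi_j\|^2\,|\,\bH^T]$ is almost surely finite and does not depend on $P$. Successive frames form a memoryless point-to-point channel from $\bu_j$ to $(\hat{\bu}_j,\bH^T)$, which is unaffected by the other user's data. Take the data symbols independent and uniform on the disc, so that $h(\bu_j)=Td_j\log(\pi\alpha P)$. For each channel realization, $h(\bu_j|\hat{\bu}_j)\le h(\xi_j)\le Td_j\log(\pi e\sigma^2)$. Hence
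\begin{align}
\frac1T\,I(\bu_j;\hat{\bu}_j,\bH^T)\ge d_j\,\E\Big[\Big(\log\frac{\alpha P}{e\sigma^2}\Big)^{\!+}\Big]\ge d_j\log P-o(\log P),\nonumber
\end{align}
where the last step is Fatou's lemma. By the channel coding theorem, every rate below the left side is achievable. This proves $\mathcal{D}\subseteq\DoF^{\mathrm{FB,d-CSIT}}$.

\subsection{Converse with Global Feedback}\label{app:conv}
\subsubsection{Mutual information of a fading link}
Let $X\in\C^M$ be a random vector with finite power. Let $X'$ be an independent copy of $X$, and let $\E'$ denote expectation over $X'$ alone. For $s>0$, define
\begin{align}
\Delta_s(X)=-\E\log\Big(\E'\big[(1+\|X-X'\|^2)^{-s}\big]\Big)^{1/s}.\nonumber
\end{align}
The argument of the logarithm is a power mean of order $s$ of a quantity in $(0,1]$. Power means increase with the order and dominate the geometric mean. Hence, for $0<r\le s$,
\begin{align}
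0\le\Delta_s(X)\le\Delta_r(X)\le\E\log(1+\|X-X'\|^2)\le\log(1+2\E\|X\|^2).\label{mono}
\end{align}

\begin{Lem}\label{lem:prof}
Let $\bG\in\C^{N\times M}$ have a density and satisfy $\E\log(1+\|\bG\|)<\infty$. Let $Z\sim\mathcal{CN}(0,I_N)$ be independent of $\bG$, and put $\nu=\min(M,N)$. For every $\varepsilon\in(0,1)$ there is a constant $C$, depending only on $\varepsilon$ and the law of $\bG$, such that every finite-power $X$ independent of $(\bG,Z)$ satisfies
\begin{align}
(1-\varepsilon)\,\nu\Delta_\nu(X)-C\;\le\;I(X;\bG X+Z\,|\,\bG)\;\le\;(1+\varepsilon)\,\nu\Delta_\nu(X)+C.\nonumber
\end{align}
\end{Lem}
\begin{IEEEproof}
For a fixed matrix $g$, let $Y=gX+Z$ and $i(g)=I(X;Y)=h(Y)-h(Z)$. We have to bound $\E\,i(\bG)$.

\emph{Upper bound.} If $N>M$, rotate the output and discard the $N-M$ coordinates that contain only noise. This preserves $i(g)$ and $\|g\|$, so we may assume that $N=\nu$. Put $s=(1+\varepsilon)\nu$. Since $s>\nu$, the function $\kappa(1+\|y\|^2)^{-s}$ is a probability density on $\C^\nu$ for a suitable constant $\kappa$. So is the mixture
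\begin{align}
q(y)=\kappa\,\E'\big[(1+\|y-gX'\|^2)^{-s}\big].\nonumber
\end{align}
The Cauchy--Schwarz inequality gives $1+\|Y-gX'\|^2\le(1+\|g\|^2+\|Z\|^2)(1+\|X-X'\|^2)$. Using $h(Z)>0$ and the non-negativity of relative entropy, we obtain
\begin{align}
i(g)\le h(Y)\le-\E\log q(Y)\le s\Delta_s(X)+s\log(1+\|g\|^2+\nu)-\log\kappa.\nonumber
\end{align}
Average over $\bG$, and use $\Delta_s\le\Delta_\nu$.

\emph{Lower bound.} The density of $Y$ is $\pi^{-N}\E'\exp(-\|y-gX'\|^2)$, and $h(Z)=N\log(\pi e)$. Therefore
\begin{align}
i(g)=-N-\E\log\E'\exp\big(-\|g(X-X')+Z\|^2\big).\label{exact}
\end{align}
Let $p$ be the density of $\bG$, and let $\gamma$ be the density of a matrix with independent $\mathcal{CN}(0,1)$ entries. Choose $L\ge1$ so large that the event $A=\{p(\bG)\le(1-\varepsilon)L\gamma(\bG)\}$ has probability at least $1-\varepsilon$. Given $A$, the density of $\bG$ is at most $L\gamma$. Under $\gamma$, the vector $\bG v+Z$ is $\mathcal{CN}(0,(1+\|v\|^2)I_N)$ for each fixed $v$. It follows that
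\begin{align}
\E\big[\exp(-\|\bG v+Z\|^2)\,\big|\,A\big]\le L\,(2+\|v\|^2)^{-N}\le L\,(1+\|v\|^2)^{-\nu}.\label{dens}
\end{align}
Average (\ref{exact}) over $\bG$ given $A$, and move the expectation over $(\bG,Z)$ inside the logarithm by Jensen's inequality. Then (\ref{dens}), with $v=X-X'$, gives
\begin{align}
\E[\,i(\bG)\,|\,A\,]\ge\nu\Delta_\nu(X)-N-\log L.\nonumber
\end{align}
Finally, $\E\,i(\bG)\ge(1-\varepsilon)\,\E[\,i(\bG)\,|\,A\,]$ because $i\ge0$.
\end{IEEEproof}

\subsubsection{Proof of (\ref{D})}
The antenna numbers are again arbitrary. Consider a sequence of codes with global feedback, rates $(R_1,R_2)$ and vanishing error probability, and put
\begin{align}
U_t=(W_2,Y_1^{t-1},Y_2^{t-1},\bH^{t-1}).\nonumber
\end{align}
Then $X_2(t)$ is a function of $U_t$, and $X_1(t)$ is a function of $(W_1,U_t)$. The channel and the noise of slot $t$ are independent of $(W_1,U_t)$. With these facts, Fano's inequality and the chain rule give
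\begin{align}
nR_1-o(n)&\le I(W_1;Y_1^n,Y_2^n,\bH^n\,|\,W_2)=\sum_{t=1}^nI\big(X_1(t);Y_1(t),Y_2(t)\,|\,U_t,\bH(t)\big),\label{F1}\\
nR_2-o(n)&\le I(W_2;Y_2^n,\bH^n)=\sum_{t=1}^nI\big(W_2;Y_2(t)\,|\,Y_2^{t-1},\bH^t\big)\le\sum_{t=1}^nI\big(U_t;Y_2(t)\,|\,\bH(t)\big)\nonumber\\
&=\sum_{t=1}^n\Big[I\big(X(t);Y_2(t)\,|\,\bH(t)\big)-I\big(X_1(t);Y_2(t)\,|\,U_t,\bH(t)\big)\Big].\label{F2}
\end{align}

Let $\delta_t$ be the value of $\Delta_{m_1}$ for the conditional law of $X_1(t)$ given $U_t$, averaged over $U_t$. By (\ref{mono}) and Jensen's inequality, $\delta_t\le\log(1+2P)$. Given $U_t$ and $\bH(t)$, the contribution of $X_2(t)$ can be subtracted from both outputs. Lemma \ref{lem:prof} therefore yields
\begin{align}
I\big(X_1(t);Y_1(t),Y_2(t)\,|\,U_t,\bH(t)\big)&\le(1+\varepsilon)\,m_1\delta_t+C,\label{a}\\
I\big(X_1(t);Y_2(t)\,|\,U_t,\bH(t)\big)&\ge(1-\varepsilon)\,r_1\delta_t-C,\label{b}\\
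I\big(X(t);Y_2(t)\,|\,\bH(t)\big)&\le(1+\varepsilon)\,c_2\log(1+4P)+C,\label{c}
\end{align}
where $C$ depends only on $\varepsilon$ and the fading law, and
\begin{itemize}
\item (\ref{a}) uses, for each value of $U_t$, the $(N_1+N_2)\times M_1$ stack of $\bH_{11}(t)$ and $\bH_{21}(t)$;
\item (\ref{b}) uses, for each value of $U_t$, the matrix $\bH_{21}(t)$, together with $\Delta_{r_1}\ge\Delta_{m_1}$;
\item (\ref{c}) uses the matrix $[\bH_{21}(t)\;\;\bH_{22}(t)]$, together with (\ref{mono}) and $\E\|X(t)\|^2\le2P$.
\end{itemize}
Substitute these bounds in (\ref{F1}) and (\ref{F2}), and let $n\to\infty$. From (\ref{F1}) alone, and from the combination in which the $\delta_t$ cancel, we get
\begin{align}
R_1&\le(1+\varepsilon)\,m_1\log(1+2P)+C,\nonumber\\
R_2+\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac{r_1}{m_1}\,R_1&\le(1+\varepsilon)\,c_2\log(1+4P)+3C.\nonumber
\end{align}
Divide by $\log P$, and let $P\to\infty$ and then $\varepsilon\to0$. This gives $d_1\le m_1$ and $d_2+(r_1/m_1)d_1\le c_2$. Exchanging the users gives the other two bounds in (\ref{D}). Hence
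\begin{align}
\mathcal{D}\subseteq\DoF^{\mathrm{FB,d-CSIT}}\subseteq\DoF^{\mathrm{GFB,d-CSIT}}\subseteq\mathcal{D},\nonumber
\end{align}
and Theorem \ref{thm} is proved.

\end{document}
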